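\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\e{\mathrm{e}}
\def\p{\partial}
\def\dif{\mathrm{d}}
\def\div{\operatorname{div}}
\def\bC{\mathbf{C}}
\def\cR{\mathcal{R}}
\def\tR{\widetilde{\mathcal{R}}}
\def\cG{\mathcal{G}}
\def\sL{\mathscr{L}}
\def\sF{\mathscr{F}}
\def\mE{\mathbb{E}}
\def\mR{\mathbb{R}}
\def\mB{\mathbb{B}}
\allowdisplaybreaks

\begin{document}

\title[The exact range of well-posedness for stable MVSDEs]{The exact range of well-posedness for McKean--Vlasov SDEs driven by $\alpha$-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\it Keywords: $\alpha$-stable process; McKean--Vlasov SDEs; critical kernels; non-uniqueness.}

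\begin{abstract}
Let $\alpha\in(0,2]$. We prove that the McKean--Vlasov SDE driven by an $\alpha$-stable process is well-posed for all kernels $K\in L^q_T\bC^\beta$, in the strong or in the weak sense, if and only if $\beta\ge1-\alpha+\frac\alpha q$ and $(q,\beta)\ne(\infty,1-\alpha)$. At the excluded endpoint, strong well-posedness holds when the high frequencies of $K$ are small, and uniqueness in law fails for an explicit time-independent kernel.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the McKean--Vlasov SDE (MVSDE)
\begin{equation}\label{MV}
\dif X_t=(K_t*\mu_t)(X_t)\,\dif t+\dif L_t,\qquad \mu_t=\mathrm{Law}(X_t),\qquad t\in[0,T],
\end{equation}
in $\mR^d$, $d\ge1$. The noise is a symmetric non-degenerate $\alpha$-stable process with $\alpha\in(0,2]$. This means that $\mE\e^{i\xi\cdot L_t}=\e^{-t\Psi(\xi)}$, where $\Psi$ is even, homogeneous of degree $\alpha$, and positive away from the origin. Rotationally invariant and cylindrical processes and Brownian motion are included. With $\bC^\beta:=\mathbf B^\beta_{\infty,\infty}$, we take
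$$
K\in L^q_T\bC^\beta,\quad q\in[1,\infty],\qquad\text{and set}\qquad \beta_q:=1-\alpha+\tfrac\alpha q .
$$
For arbitrary initial laws, the known results are as follows.
\begin{itemize}
\item[(i)] If $\alpha>1$, distributional kernels give weak well-posedness for $\beta>\beta_q$ and strong well-posedness for $\beta>\beta_q+1-\frac\alpha2$; see \cite{CJM22,HRZ23}.
\item[(ii)] If $\alpha<1$ and $q=\infty$, weak well-posedness holds for $\beta>1-\alpha$; see \cite{HRW24}.
\item[(iii)] If $\alpha<2$, $q=\infty$ and $L$ is rotationally invariant, Hao \cite{Ha25} proved strong well-posedness for $\beta>1-\alpha$.
\end{itemize}

All these conditions are strictly subcritical. The critical results that we know of use further structure. Chaudru de Raynal, Jabir and Menozzi \cite{CJM23} reach $\beta=-1$ in short time, under assumptions on $\div K$ and on $\mu_0$. For $\alpha=2$, R\"ockner, Zhang and Zhao \cite{RZZ25} treat divergence-free kernels in $L^\infty_TL^{d,\infty}$, with conditional weak uniqueness when the atomic part of $\mu_0$ is small. For $\alpha>1$, Ye \cite{Ye26} proves weak well-posedness for drifts that are Wasserstein-Lipschitz in the law and controlled in a critical Lorentz space $L^{q,1}_TL^p$.

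In the other direction, uniqueness can fail for ordinary SDEs with supercritical drift \cite{TTW74,RZZ25}, and for distribution-dependent SDEs with a drift in $C_TL^{d-}$ \cite{Lu26}. These examples do not determine the threshold for \eqref{MV}, whose drift is smoothed by the law. Failure of well-posedness for supercritical convolution kernels is predicted in \cite{AGRT25}, in the setting of fractional Brownian noise. This leaves the question
\begin{equation}\label{Q}
\text{\it For exactly which $(q,\beta)$ is \eqref{MV} well-posed for all $K\in L^q_T\bC^\beta$?}\tag{Q}
\end{equation}

Since $K$ may be a distribution, we first fix the notion of solution.

\begin{definition}\label{def}
A solution of \eqref{MV} is an adapted c\`adl\`ag process $X$, on a stochastic basis on which $L$ is an $(\sF_t)$-L\'evy process, such that $B_t:=K_t*\mu_t$ satisfies
\begin{equation}\label{class}
B\in L^1_TL^\infty,\qquad B\in L^q([\tau,T];\bC^\gamma)\ \text{ for some $\gamma>0$ and all $\tau>0$},
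\end{equation}
and $X_t=X_0+\int_0^tB_s(X_s)\dif s+L_t$. It is strong if it is adapted to the completed filtration generated by $X_0$ and $L$.
\end{definition}

Condition \eqref{class} is automatic when $\beta>0$. In the range of \cite{Ha25}, its second part follows from its first (Remark \ref{auto}). Our main result answers \eqref{Q}.

\begin{theorem}\label{main}
Let $\alpha\in(0,2]$, $d\ge1$, $T>0$, $q\in[1,\infty]$ and $\beta\in\mR$. The following are equivalent.
\begin{itemize}
\item[(a)] For every $K\in L^q_T\bC^\beta$ and every $\sF_0$-measurable $X_0$, equation \eqref{MV} has a strong solution on $[0,T]$, and pathwise uniqueness and uniqueness in law hold.
\item[(b)] For every $K\in L^q_T\bC^\beta$, uniqueness in law holds for $X_0=0$.
\item[(c)] Either $q<\infty$ and $\beta\ge1-\alpha+\frac\alpha q$, or $q=\infty$ and $\beta>1-\alpha$.
\end{itemize}
\end{theorem}

At the endpoint $(q,\beta)=(\infty,1-\alpha)$ the size of the kernel matters, even if the kernel does not depend on time. Let $\mathbf e:=(1,0,\dots,0)$.

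\begin{theorem}\label{end}
Let $\alpha\in(0,2]$, $d\ge1$ and $q=\infty$.
\begin{itemize}
\item[(i)] There is $\eps_0=\eps_0(d,\Psi)>0$ such that the conclusion of {\rm(a)} holds for every $K\in L^\infty_T\bC^{1-\alpha}$ whose dyadic blocks satisfy
\begin{equation}\label{small}
\limsup_{j\to\infty}\,2^{j(1-\alpha)}\|\cR_jK\|_{L^\infty_TL^\infty}\le\eps_0 .
\end{equation}
\item[(ii)] Normalize $T=1$ and $\Psi(\mathbf e)=1$. Let $X_0$ be uniform on $\{0,\pi\mathbf e\}$, and let
\begin{equation}\label{KA}
K(x):=-2A\sum_{m=1,3,5,\dots}m^{\alpha-2}\sin(mx_1)\,\mathbf e\ \in\ \bC^{1-\alpha}.
\end{equation}
If $A\ge A_0(\alpha)$, then \eqref{MV} has infinitely many strong solutions with pairwise different laws at time $1$. Each has a bounded drift $B$ with $\nabla B\in L^2_TL^\infty$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
The theorem of \cite{Ha25} is the implication (c)$\Rightarrow$(a) for $q=\infty$, $\alpha<2$ and rotationally invariant noise. Thus its strict inequality cannot be relaxed. In contrast, for $q<\infty$ the whole critical line is admissible, with no condition on the size of $K$, on $\div K$ or on $\mu_0$. Condition \eqref{small} covers kernels of any size in $\mathbf B^{1-\alpha}_{\infty,r}$ with $r<\infty$.

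The kernel \eqref{KA} gives a well-posed equation for small $A$ and an ill-posed one for large $A$. It equals $-\frac{\pi A}2\operatorname{sgn}(\sin x_1)\mathbf e$ when $\alpha=1$, and $-A\,\mathrm{p.v.}(\sin x_1)^{-1}\mathbf e$ when $\alpha=2$.
\end{remark}

\begin{remark}\rm
The equivalence of (a) and (b) is a feature of the convolution structure. For ordinary SDEs with Brownian noise, pathwise uniqueness can fail where weak uniqueness holds \cite{HR26}.

Two points are not settled here. The counterexample with $X_0=0$ has a time-dependent kernel, while \eqref{KA} uses a two-point initial law, and we have no example that is both time-independent and started from a point. Also, on the critical line with $\beta_q\le0$, we do not know whether the second part of \eqref{class} can be dropped.
\end{remark}

\medskip
\noindent{\bf Scaling analysis:}
\smallskip

If $X$ solves \eqref{MV}, then $\lambda^{-1}X_{\lambda^\alpha t}$ solves the equation with kernel $\lambda^{\alpha-1}K_{\lambda^\alpha t}(\lambda x)$. The homogeneous $L^q\bC^\beta$-norm is multiplied by $\lambda^{\beta-\beta_q}$, so $\beta_q$ is the critical index. For $q<\infty$, the critical norm is small on short time intervals. For $q=\infty$ it need not be, and a perturbation can then grow by a fixed factor in each of the infinitely many dyadic time intervals near $t=0$.

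\medskip
\noindent{\bf Sketch of the proofs:}
\smallskip

As in \cite{CJM22,Ha25}, regularity is transferred from the law to the drift. As in \cite{AGRT25}, we carry this as far as a Lipschitz bound. Every solution turns out to satisfy $\|\mu_t\|_{\mathbf B^3_{1,\infty}}\lesssim t^{-3/\alpha}$, and hence
$$
\|\nabla B_t\|_\infty\lesssim k(t)\,t^{-1+1/q},\qquad\text{with $\|k\|_{L^q}$ small}.
$$
The right-hand side need not be integrable at $t=0$, but it is good enough for Nagumo's uniqueness argument \cite{Na26}. No Zvonkin transformation is used. To estimate a block of $\mu_t$, we follow the flow of the low-frequency part of the drift for one diffusion time. This is a probabilistic form of the Lagrangian method of \cite{HK07}, and is related to the freezing argument of \cite{DF13}. The same estimate controls the difference of two laws.

Non-uniqueness comes from an instability on the self-similar scale, a scenario developed for fluid equations in \cite{JS15,Vi18,ABC22}. In both of our examples the linearized equation preserves positivity in Fourier variables, and this replaces spectral analysis. For \eqref{KA}, the forces exerted by the two clusters cancel, so $X_0+L$ is a solution. In the other solutions the two clusters start to move towards each other.

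\medskip
\noindent{\bf Structure of the paper:}
\smallskip

Section \ref{S2} collects facts on Besov spaces and proves the block estimate. Section \ref{S3} treats the equation with a given drift, and Section \ref{S4} proves the regularity of $\mu_t$. Section \ref{S5} proves (c)$\Rightarrow$(a) and Theorem \ref{end}(i). Section \ref{S6} proves (b)$\Rightarrow$(c) and Theorem \ref{end}(ii). The implication (a)$\Rightarrow$(b) is trivial.

\medskip
\noindent{\bf Conventions and notations:}
\smallskip

We write $q'$ for the conjugate exponent of $q$, $L^q_T\mB$ for $L^q([0,T];\mB)$, and $\|\cdot\|_p$ for the $L^p$-norm. For measures, $\|\cdot\|_1$ is the total variation. In Sections \ref{S2}--\ref{S5}, constants $C$ and those implicit in $\lesssim$ depend only on $d,\Psi,q$, unless a subscript indicates more.

\section{Preliminaries}\label{S2}

\subsection{Besov spaces}
Fix a smooth radial $\chi$ that equals $1$ on $\{|\xi|\le1\}$ and vanishes on $\{|\xi|\ge3/2\}$. For $j\ge-1$, let $S_j$ be the Fourier multiplier with symbol $\chi(2^{-j}\xi)$. Put $\cR_{-1}:=S_{-1}$, $\cR_j:=S_j-S_{j-1}$ for $j\ge0$, and
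$$
\|f\|_{\mathbf B^s_{p,r}}:=\big\|(2^{js}\|\cR_jf\|_p)_{j\ge-1}\big\|_{\ell^r}.
$$
We set $\tR_j:=\sum_{|i-j|\le2}\cR_i$, and likewise $\tilde a_j:=\sum_{|i-j|\le2}a_i$ for a sequence $(a_i)_{i\ge-1}$. We use Bernstein's inequalities \cite[Lemma 2.1]{BCD11} freely.

Let $\sigma$ be a finite signed measure. Since $\cR_j=\cR_j\tR_j$,
\begin{equation}\label{conv}
\|\cR_j(K*\sigma)\|_\infty\le\|\cR_jK\|_\infty\|\tR_j\sigma\|_1 .
\end{equation}
Let $F$ be bounded, $j\ge3$ and $b:=S_{j-3}F$. Comparing Fourier supports gives
\begin{equation}\label{supp}
\cR_j(b\sigma)=\cR_j(b\,\tR_j\sigma),\qquad \cR_j\big((\cR_iF)\sigma\big)=\cR_j\big((\cR_iF)\tR_i\sigma\big)\quad(i\ge j+3).
\end{equation}
Write $[b,\cR_j]\sigma:=b\cR_j\sigma-\cR_j(b\sigma)$. The first identity, and the bound $|b(x)-b(y)|\le\|\nabla b\|_\infty|x-y|$ under the convolution integral, yield
\begin{equation}\label{comm}
\|[b,\cR_j]\sigma\|_1\lesssim2^{-j}\|\nabla b\|_\infty\|\tR_j\sigma\|_1 .
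\end{equation}

\subsection{$\alpha$-stable processes}
Let $\sL$ be the generator of $L$, and $p_t$ the density of $L_t$. All derivatives of $p_1$ are integrable, because removing the jumps larger than $1$ leaves a random variable with a Schwartz density. By scaling, $\|\nabla^np_t\|_1\lesssim_n t^{-n/\alpha}$. Put $\eta:=\frac14\,2^{-3/\alpha}$.

\begin{lemma}\label{damp}
There are $M\ge64$ and $\eps_1>0$, depending only on $d,\Psi$, with the following property. Let $j\ge3$, $h_j:=M2^{-\alpha j}$ and $s=t-h_j$. Let $b\in L^1([s,t];C_b^\infty)$ satisfy $\int_s^t\|\nabla b_r\|_\infty\dif r\le\eps_1$, and let $g\in L^1([s,t];L^1)$. If $f=\tR_jf\in C([s,t];L^1)$ solves
\begin{equation}\label{lin}
\p_rf=\sL f-\div(bf)+g,
\end{equation}
then
$$
\|f_t\|_1\le\eta\|f_s\|_1+C\int_s^t\|g_r\|_1\dif r .
$$
\end{lemma}

\begin{proof}
Take $\|\varphi\|_\infty\le1$ and put $\phi:=\tR_j\varphi$. Then $\|\phi\|_\infty\lesssim1$ and $\|\nabla\phi\|_\infty\lesssim2^j$. Let $Y^{r,x}$ solve $\dif Y=b(Y)\dif t+\dif L$ from $x$ at time $r$. The function $u_r(x):=\mE\phi(Y^{r,x}_t)$ is smooth in $x$ with bounded derivatives, and $\p_ru+\sL u+b\cdot\nabla u=0$. All spatial derivatives of $f$ are integrable, so
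$$
\langle f_t,\varphi\rangle=\langle f_t,\phi\rangle=\langle f_s,u_s\rangle+\int_s^t\langle g_r,u_r\rangle\dif r .
$$
Since $\|u_r\|_\infty\lesssim1$, it remains to show that $\|u_s\|_\infty\le\eta$.

Let $\dot y=b(y)$ with $y_s=x$. By Gronwall's inequality,
$$
|Y_t^{s,x}-y_t-(L_t-L_s)|\le(\e^{\eps_1}-1)\sup_{s\le r\le t}|L_r-L_s| .
$$
Also $\|p_{h_j}*\phi\|_\infty\le\|\tR_jp_{h_j}\|_1\lesssim2^{-j}\|\nabla p_{h_j}\|_1\lesssim M^{-1/\alpha}$. By self-similarity,
$$
\|u_s\|_\infty\lesssim M^{-1/\alpha}+\mE\Big[1\wedge\Big((\e^{\eps_1}-1)M^{1/\alpha}\sup_{r\le1}|L_r|\Big)\Big].
$$
Choose $M$ large and then $\eps_1$ small.
\end{proof}

\begin{remark}\label{auto}\rm
Let $q=\infty$ and $1-\alpha<\beta\le0$, and assume only $B\in L^1_TL^\infty$ in Definition \ref{def}. Choose $\delta\in(-\beta,\alpha-1)$. Duhamel's formula $\mu_t=p_t*\mu_0-\int_0^t\nabla p_{t-s}*(B_s\mu_s)\dif s$ and \eqref{conv} give
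$$
\|B_t\|_\infty\lesssim\|B_t\|_{\bC^{\beta+\delta}}\lesssim\|\mu_t\|_{\mathbf B^\delta_{1,\infty}}\lesssim t^{-\frac\delta\alpha}+\int_0^t(t-s)^{-\frac{1+\delta}\alpha}\|B_s\|_\infty\dif s,
$$
with constants depending also on $K,T,\beta,\delta$. The singular Gronwall lemma \cite[Lemma 7.1.1]{He81} then gives $\|B_t\|_{\bC^{\beta+\delta}}\lesssim t^{-\delta/\alpha}$. Hence \eqref{class} holds.
\end{remark}

\section{Pathwise uniqueness for SDEs}\label{S3}

The following version of Nagumo's criterion holds for each noise path separately.

\begin{lemma}\label{nag}
Let $a,t_0>0$. Suppose that the vector fields $B,B'$ satisfy, for all $t\le t_0$,
$$
\int_0^t\|B_s\|_\infty\dif s\le c_0t^a,\quad\int_0^t\|\nabla B_s\|_\infty s^a\dif s\le\tfrac12t^a,\quad\int_0^t\|B_s-B'_s\|_\infty\dif s\le c_1t^a .
$$
Let $\omega$ be c\`adl\`ag, $y_t=\omega_t+\int_0^tB_s(y_s)\dif s$ and $y'_t=\omega_t+\int_0^tB'_s(y'_s)\dif s$. Then $|y_t-y'_t|\le2c_1t^a$ on $[0,t_0]$. In particular, the equation for $y$ has at most one solution.
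\end{lemma}

\begin{proof}
The number $N:=\sup_{0<t\le t_0}t^{-a}|y_t-y_t'|$ is at most $2c_0+c_1$, so it is finite. The second and third assumptions give $N\le N/2+c_1$.
\end{proof}

\section{Regularity of the time marginal law}\label{S4}

In this section $q>1$, $\beta=\beta_q$ and $K\in L^q_T\bC^\beta$. Put
$$
\theta:=1-\beta=\alpha/q'\in(0,2].
$$
We assume that there are $t_0\in(0,1\wedge T]$ and a function $k\ge0$ such that
\begin{equation}\label{H}
\sum_{i\le j}2^i\|\cR_iK_t\|_\infty\le\big(2^j\vee t_0^{-1/\alpha}\big)^\theta k(t)\quad(j\ge-1),\qquad\sup_{|I|\le t_0}\|k\|_{L^q(I)}\le\eps,\tag{H$_\eps$}
\end{equation}
where $I$ ranges over subintervals of $[0,T]$.

If $q<\infty$, then \eqref{H} holds for every $\eps>0$, with $k(t)=C\|K_t\|_{\bC^\beta}$ and $t_0$ small. If $q=\infty$ and \eqref{small} holds, the sum in \eqref{H} is at most $C_K+C\eps_02^{j\alpha}$. Taking $t_0\le\eps_0/C_K$, we obtain \eqref{H} with $k\equiv\eps=(C+1)\eps_0$.

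\begin{theorem}\label{reg}
If \eqref{H} holds with $\eps=\eps(d,\Psi,q)$ small enough, then every solution of \eqref{MV} satisfies
\begin{equation}\label{regest}
m_j(t):=\|\cR_j\mu_t\|_1\lesssim\big(1\vee2^jt^{1/\alpha}\big)^{-3},\qquad j\ge-1,\quad t\in(0,t_0].
\end{equation}
\end{theorem}

\begin{proof}
We always have $m_j\lesssim1$.

\smallskip
{\bf(Step 1): an inequality for one block.} Let $h_j\le t\le t_0$. Then $j\ge3$ and $2^j\ge t_0^{-1/\alpha}$. Put $b:=S_{j-3}B$. By \eqref{H} and H\"older's inequality,
\begin{equation}\label{bsmall}
\|\nabla b_r\|_\infty\lesssim2^{j\theta}k(r),\qquad\int_{t-h_j}^t2^{j\theta}k(r)\dif r\le M^{1/q'}\eps .
\end{equation}
It\^o's formula gives $\p_t\mu=\sL\mu-\div(B\mu)$. Hence $f=\cR_j\mu$ solves \eqref{lin} with
$$
g=\div\big([b,\cR_j]\mu-\cR_j((B-b)\mu)\big).
$$
For small $\eps$, Lemma \ref{damp} applies and gives
\begin{equation}\label{step}
m_j(t)\le\eta\,m_j(t-h_j)+C\int_{t-h_j}^t\|g_r\|_1\dif r .
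\end{equation}
Expand $B-b=\sum_{i\ge j-2}\cR_iB$. For these $i$ we have $\|\cR_iB\|_\infty\lesssim2^{-i\beta}k\,\tilde m_i$ by \eqref{conv}. Therefore \eqref{supp} and \eqref{comm} yield
\begin{equation}\label{gest}
\|g\|_1\lesssim2^{j\theta}k\Big(\sum_{|i-j|\le2}\tilde m_i+\sum_{i\ge j+3}2^{-(i-j)\beta}\tilde m_i^2\Big).
\end{equation}

{\bf(Step 2): a qualitative bound.} If $\beta>0$, put $\delta:=0$. If $\beta\le0$, take $\gamma\in(0,1)$ as in \eqref{class} and put $\delta:=\gamma-\beta\in(0,2)$. We claim that for $\tau\in(0,t_0)$,
\begin{equation}\label{qual}
m_j(t)\le C_\tau2^{-j\delta},\qquad t\in[\tau,t_0],
\end{equation}
where $C_\tau$ may depend on the solution. Only the case $\beta\le0$ with $j$ large needs proof. There we use
$$
\|g\|_1\lesssim\|\nabla b\|_\infty+2^j\|B-b\|_\infty\lesssim_\gamma2^{j(1-\gamma)}\|B\|_{\bC^\gamma}.
$$
By \eqref{class}, \eqref{step} and H\"older's inequality, $m_j(t)\le\eta\,m_j(t-h_j)+C_\tau2^{-j\delta}$ whenever $t-h_j\ge\tau/2$. Iterating $\lfloor\tau/(2h_j)\rfloor$ times proves \eqref{qual}.

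\smallskip
{\bf(Step 3): absorption.} Fix $\tau$, and for $\Theta\ge1$ set
$$
x_j(t):=2^j(t-\tau)^{1/\alpha},\qquad w(x):=x^3\wedge\Theta^{3-\delta}x^\delta,\qquad N:=\sup_{j,\ \tau<t\le t_0}w(x_j(t))\,m_j(t).
$$
By \eqref{qual}, $N<\infty$. If $t-\tau<2h_j$, then $w(x_j(t))m_j(t)\lesssim1$. Otherwise $w(x_j(t))\le2^{3/\alpha}w(x_j(r))$ for $r\in[t-h_j,t]$. Since $\tilde m_i\lesssim N/w(x_i)$, estimates \eqref{bsmall}--\eqref{gest} then give
$$
w(x_j(t))\,m_j(t)\le\tfrac14N+C\eps N\Big(1+\sup_{t-h_j\le r\le t}\Sigma(r)\Big),\qquad\Sigma:=\sum_{i\ge j+3}2^{-(i-j)\beta}\frac{w(x_j)}{w(x_i)}\tilde m_i .
$$

If $\beta>0$, then $\Sigma\lesssim1$. Let $\beta\le0$. The terms with $x_i\le\Theta$ contribute at most $C\sum_{l\ge3}2^{-l(3+\beta)}\lesssim1$. If $x_i>\Theta$, then $2^i>\Theta$, so $\tilde m_i\le C_\tau\Theta^{-\delta}$. Since $w(x_j)/w(x_i)\le2^{-(i-j)\delta}$, these terms contribute at most $C_\tau\Theta^{-\delta}\sum_{l\ge3}2^{-l\gamma}$, which is less than $1$ for large $\Theta$.

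Thus $N\le C+(\frac14+C\eps)N$ for all large $\Theta$, where $C$ does not depend on $\tau$, $\gamma$ or the solution. For small $\eps$ we get $N\lesssim1$. Let $\Theta\to\infty$ and then $\tau\to0$.
\end{proof}

\section{Proof of the well-posedness statements}\label{S5}

We prove (c)$\Rightarrow$(a) in Theorem \ref{main} together with Theorem \ref{end}(i). Every $K\in L^\infty_T\bC^\beta$ with $\beta>1-\alpha$ satisfies \eqref{small}. So we may assume $\beta=\beta_q$ and, if $q>1$, that \eqref{H} holds with $\eps$ as small as we need.

Two solutions with the same initial law can be glued on one probability space so that they share $(X_0,L)$. We shall show that two such solutions coincide, without using a common filtration. This gives both pathwise uniqueness and uniqueness in law.

For existence, let $K^n$ be the spatial convolution of $K$ with the centred Gaussian density of covariance $n^{-1}\mathrm{Id}$. Then $K^n\in L^q_TC_b^\infty$ and $\|\cR_iK^n_t\|_\infty\le\|\cR_iK_t\|_\infty$. Picard iteration in the distance $\sup_t\|X_t-X'_t\|_{L^\infty(\Omega)}$ gives a strong solution $X^n$ with kernel $K^n$ and data $(X_0,L)$.

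\subsection{The case $q=1$}
Here $\beta=1$. Functions in $\bC^1$ are bounded and have modulus of continuity $C\varpi$, where $\varpi(r):=r(1+\log^+(1/r))$; see \cite[Chapter 2]{BCD11}. Let $X,X'$ have kernels $K,K'$ and the same data. Then $\Delta(t):=\|X_t-X'_t\|_{L^\infty(\Omega)}$ satisfies
$$
\Delta(t)\le\|K-K'\|_{L^1_TL^\infty}+C\int_0^t\|K_s\|_{\bC^1}\,\varpi(2\Delta(s))\dif s .
$$
Osgood's lemma \cite[Lemma 3.4]{BCD11} gives uniqueness. Since $K^n\to K$ in $L^1_TL^\infty$, it also shows that $(X^n)$ is Cauchy. The limit is a strong solution.

\subsection{The case $q>1$}

{\bf(Step 1): bounds on the drift.} From now on $x_j=x_j(t):=2^jt^{1/\alpha}$ and $a:=(\theta\wedge1)/(2\alpha)$. Since $\theta<3$, condition \eqref{H} gives, for $t\le t_0$,
\begin{align}
\sum_i2^i\|\cR_iK_t\|_\infty(1\vee x_i)^{-3}&\lesssim k(t)\,t^{-1/q'},\label{sum1}\\
\sum_{i\ge j-2}2^i\|\cR_iK_t\|_\infty(1\vee x_i)^{-3}&\lesssim2^{j\theta}k(t)\,x_j^{-3}\qquad\text{if }x_j\ge1.\label{sum2}
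\end{align}
Combine \eqref{conv} and \eqref{regest} with \eqref{sum1}, and with the bound $(1\vee x_i)^{-3}\le x_i^{\alpha a-\theta}$. For every solution we obtain
\begin{equation}\label{Best}
\|\nabla B_t\|_\infty\lesssim k(t)\,t^{-1/q'},\qquad\|B_t\|_\infty\lesssim\|K_t\|_{\bC^\beta}\,t^{a-1/q'} .
\end{equation}
By H\"older's inequality,
\begin{equation}\label{hol}
\int_0^t|\phi(s)|\,s^{a-1/q'}\dif s\lesssim\|\phi\|_{L^q(0,t)}\,t^a .
\end{equation}
Hence, for small $\eps$, the drift $B$ satisfies the first two assumptions of Lemma \ref{nag}.

\smallskip
{\bf(Step 2): uniqueness.} Let $X,X'$ be solutions sharing $(X_0,L)$. Put $\sigma:=\mu-\mu'$, $G:=B-B'=K*\sigma$, and
$$
v_j(t):=2^{-j}\|\cR_j\sigma_t\|_1,\qquad N:=\sup_{j,\ 0<t\le t_0}t^{-a}(1\vee x_j(t))^3v_j(t).
$$
Since $\|\cR_j\delta_x-\cR_j\delta_y\|_1\lesssim2^j|x-y|$, we have
\begin{equation}\label{coup}
v_j(t)\lesssim\|X_t-X'_t\|_{L^\infty(\Omega)} .
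\end{equation}
The right-hand side is at most $C_Kt^a$ by \eqref{Best} and \eqref{hol}. If $x_j\ge1$, then \eqref{regest} gives $x_j^3v_j\lesssim2^{-j}\le t^{1/\alpha}\le t^a$. Therefore $N<\infty$.

By \eqref{conv} and \eqref{sum1},
\begin{equation}\label{Gest}
\|G_t\|_\infty\lesssim Nk(t)\,t^{a-1/q'} .
\end{equation}
Lemma \ref{nag} and \eqref{hol} now give $|X_t-X'_t|\lesssim\eps Nt^a$. By \eqref{coup},
\begin{equation}\label{low}
t^{-a}(1\vee x_j)^3v_j(t)\lesssim\eps N\qquad\text{if }t<2h_j .
\end{equation}

Suppose instead that $2h_j\le t\le t_0$. Since $B\mu-B'\mu'=B\sigma+G\mu'$, the function $f=\cR_j\sigma$ solves \eqref{lin} with $b=S_{j-3}B$ and
$$
g=\div\big([b,\cR_j]\sigma-\cR_j((B-b)\sigma)-\cR_j(G\mu')\big).
$$
By \eqref{supp} and \eqref{comm},
$$
2^{-j}\|g\|_1\lesssim\|\nabla b\|_\infty\tilde v_j+\|B-b\|_\infty\|\sigma\|_1+\|G\|_\infty\|\tR_j\mu'\|_1+\|G-S_{j-3}G\|_\infty .
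$$
At a time $r\in[t-h_j,t]$ we have $x_j(r)\ge1$. Each of the four terms is then at most $C2^{j\theta}k(r)Nr^ax_j(r)^{-3}$, for the following reasons.
\begin{itemize}
\item For the first, use \eqref{bsmall} and the definition of $N$.
\item For the second, $\|B-b\|_\infty\lesssim2^{j(\theta-1)}k\,x_j^{-3}$ by \eqref{regest} and \eqref{sum2}, while $\|\sigma\|_1\le\sum_i2^iv_i\lesssim Nr^{a-1/\alpha}\le2^jNr^a$.
\item For the third, use \eqref{Gest}, \eqref{regest} and $r^{-1/q'}\le2^{j\theta}$.
\item For the fourth, use \eqref{conv} and \eqref{sum2}.
\end{itemize}
Lemma \ref{damp} and \eqref{bsmall} give $t^{-a}x_j(t)^3v_j(t)\le(\frac14+C\eps)N$. Together with \eqref{low}, this forces $N=0$ when $\eps$ is small. Hence $X=X'$ on $[0,t_0]$. Condition \eqref{H} is preserved by time shifts, so finitely many repetitions cover $[0,T]$.

\smallskip
{\bf(Step 3): existence.} The kernels $K^n$ satisfy \eqref{H} with the same $k$ and $t_0$. Apply Theorem \ref{reg} to $X^n$, started at time $(t-t_0)^+$. Then \eqref{regest} and \eqref{Best} hold on $(0,T]$, uniformly in $n$, with powers of $t\wedge t_0$ in place of powers of $t$.

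In particular, the paths $X^n-X_0-L$ lie in a fixed compact subset of $C([0,T];\mR^d)$. So along a subsequence, $\mu^n_t$ converges weakly for every $t$, to a limit $\mu_t$. Put $B_t:=K_t*\mu_t$. For a.e.\ $t$, each block $\cR_jB^n_t$ converges pointwise to $\cR_jB_t$, and the tails $\sum_{j>J}\|\cR_jB^n_t\|_\infty$ are small uniformly in $n$ by \eqref{conv} and \eqref{regest}. With \eqref{Best}, this shows that $B^n_t\to B_t$ locally uniformly and that $B$ obeys the same bounds. In particular $B$ satisfies \eqref{class}.

Fix a realization of $(X_0,L)$. By dominated convergence, every uniform limit point of the chosen subsequence $X^n$ solves
$$
y_t=X_0+L_t+\int_0^tB_s(y_s)\dif s .
$$
This equation has at most one solution, by Lemma \ref{nag} on $[0,t_0]$ and Gronwall's inequality afterwards. Hence the subsequence converges almost surely. Its limit $X$ is adapted to $(X_0,L)$ and has marginals $\mu_t$, so it is a strong solution. \qed

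\section{Proof of the non-uniqueness statements}\label{S6}

Both kernels below have the form $K(x_1)\mathbf e$, so only the first coordinate has a drift and we may take $d=1$. A linear change of time and space preserves the classes $L^q\bC^\beta$. We may therefore also take $T=1$ and $\Psi(\xi)=|\xi|^\alpha$.

\subsection{Proof of (b)$\Rightarrow$(c) in Theorem \ref{main}}
We shall find $A>0$ and $\xi\ge1$ such that
\begin{equation}\label{Kt}
K_t(x):=-A\,t^{\frac1\alpha-1}\sin(n_tx),\qquad n_t:=\xi t^{-1/\alpha},
\end{equation}
admits infinitely many strong solutions from $X_0=0$, with different laws. This suffices, because $\|K_t\|_{\bC^\beta}\le Ct^{-(\beta-1+\alpha)/\alpha}$, so that $K\in L^q_T\bC^\beta$ whenever (c) fails.

\smallskip
{\bf(Step 1): reduction to a scalar equation.} Let $\mB$ be the space of bounded Borel functions on $(0,1]$ with the supremum norm. For $r\in\mB$ with $\|r\|_\infty<1/(2\alpha)$, consider
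\begin{equation}\label{Xr}
\dif X_t=-\frac{r(t)}{t\,n_t}\sin(n_tX_t)\dif t+\dif L_t,\qquad X_0=0 .
\end{equation}
The drift satisfies \eqref{class} for every $q$. In terms of $y_t:=n_t(X_t-L_t)$, the equation reads
$$
y_t=-\int_0^t(s/t)^{1/\alpha}\,r(s)\sin(n_sL_s+y_s)\frac{\dif s}s .
$$
For each path of $L$, the right-hand side is a $\frac12$-contraction in $y\in\mB$. It is smooth in $(r,y)$, with derivatives bounded in terms of $\alpha$ and their order only. So \eqref{Xr} has a unique strong solution $X^r$, and by the implicit function theorem
$$
\cG[r](t):=\mE\cos(n_tX^r_t)
$$
defines a $C^2$ map into $\mB$ whose first two derivatives are bounded independently of $\xi$.

The law of $X^r_t$ is symmetric. Hence $X^r$ solves \eqref{MV} with kernel \eqref{Kt} as soon as
\begin{equation}\label{fix}
\cG[r]=\Gamma r,\qquad\Gamma:=(A\xi)^{-1}.
\end{equation}

The map $\cG$ is causal: $\cG[r](t)$ depends only on $r|_{(0,t]}$. By self-similarity of $L$, we also have $\cG[r](ct)=\cG[r(c\,\cdot)](t)$ for $c\in(0,1]$. Write $\iota(t):=t$. It follows that, for a constant $\rho$, there are numbers $g(\rho)$ and $\Gamma(\rho)$, continuous in $\rho$, such that
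$$
\cG[\rho]=g(\rho),\qquad\cG'[\rho]\iota=\Gamma(\rho)\iota .
$$

{\bf(Step 2): choice of the kernel.} We have $g(0)=\e^{-\xi^\alpha}$ and $(\cG'[0]v)(t)=\int_0^1\kappa(s)v(st)\dif s$, where
\begin{align*}
\kappa(s)&=s^{\frac1\alpha-1}\,\mE\big[\sin(\xi L_1)\sin(n_sL_s)\big]\\
&=\tfrac12s^{\frac1\alpha-1}\e^{-(1-s)\xi^\alpha}\Big(\e^{-\xi^\alpha(1-s^{1/\alpha})^\alpha}-\e^{-\xi^\alpha(1+s^{1/\alpha})^\alpha}\Big)\ge0 .
\end{align*}
For large $\xi$ we have $\kappa\ge\frac1{10}$ on $[1-\xi^{-2},1]$. So the moments $\gamma_i:=\int_0^1s^i\kappa(s)\dif s$ satisfy
$$
\gamma_0-\gamma_1\ge\gamma_1-\gamma_2\ge c\,\xi^{-4}
$$
with an absolute constant $c>0$. Uniformly in $\xi$,
$$
\Gamma(\rho)=\gamma_1+O(|\rho|),\qquad g(\rho)-\rho\Gamma(\rho)=\e^{-\xi^\alpha}+(\gamma_0-\gamma_1)\rho+O(\rho^2).
$$
The last expression is positive at $\rho=0$, and negative at $\rho=-\xi^{-5}$ if $\xi$ is large. Let $\rho_*\in(-\xi^{-5},0)$ be a zero of it, and put $\Gamma:=\Gamma(\rho_*)$.

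Let $\|z\|_*:=\sup_tt^{-2}|z(t)|$. By causality and the bound on $\cG''$,
$$
\|\cG'[\rho_*]z\|_*\le\Gamma_2\|z\|_*,\qquad\Gamma_2:=\gamma_2+C_\alpha\xi^{-5}.
$$
Fix $\xi$ so large that $\Gamma_2<\Gamma$, and set $A:=(\Gamma\xi)^{-1}$. Then $r\equiv\rho_*$ solves \eqref{fix}.

\smallskip
{\bf(Step 3): further solutions.} Put $Q[v]:=\cG[\rho_*+v]-\cG[\rho_*]-\cG'[\rho_*]v$. Again by causality,
$$
\big|Q[v]-Q[v']\big|(t)\le C_\alpha\sup_{(0,t]}(|v|+|v'|)\,\sup_{(0,t]}|v-v'| .
$$
The function $r=\rho_*+\delta\iota+z$ solves \eqref{fix} if and only if
$$
z=\Gamma^{-1}\big(\cG'[\rho_*]z+Q[\delta\iota+z]\big).
$$
On the ball $\|z\|_*\le\delta/2$, the right-hand side has norm at most $\Gamma^{-1}(\Gamma_2\delta/2+C_\alpha\delta^2)$ and Lipschitz constant at most $\Gamma^{-1}(\Gamma_2+C_\alpha\delta)$. So it has a fixed point for every small $\delta>0$. The corresponding solution satisfies
$$
\Gamma^{-1}\mE\cos(\xi X^r_1)-\rho_*\in[\delta/2,3\delta/2].
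$$
Taking $\delta=4^{-l}$ with $l$ large gives infinitely many different laws. \qed

\subsection{Proof of Theorem \ref{end}(ii)}
For the kernel \eqref{KA}, summing the Fourier coefficients gives $\|\cR_jK\|_\infty\le C_\alpha A2^{j(\alpha-1)}$, so $K\in\bC^{1-\alpha}$. Below, $m$ ranges over all odd integers, and
$$
\lambda=\lambda_t:=t^{-1/\alpha},\qquad a:=1+3/\alpha,\qquad\kappa:=\alpha/8 .
$$
Constants may depend on $\alpha$ and $A$. Unless indicated, they do not depend on the parameters $R,\delta,\tau$ introduced below.

\smallskip
{\bf(Step 1): approximate solutions.} Let $\tau\in(0,1)$ and $\eps\ge0$. Put $c_m:=A|m|^{\alpha-1}\mathbf 1_{\{|m|\le\lambda_\tau\}}$. Let $X$ be the solution of \eqref{MV} with initial value $X_0+\eps\cos X_0\in\{\eps,\pi-\eps\}$ and the smooth kernel
$$
-\mathbf 1_{\{t>\tau\}}\sum_mc_m\frac{\sin(mx)}m .
$$
We compare it with $Z:=X_0+L$, where $X_0$ is still uniform on $\{0,\pi\}$. Set
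$$
\rho_n(t):=\mE\e^{-inX_t},\qquad\bar\rho_n(t):=\mE\e^{-inZ_t}=\e^{-t|n|^\alpha}\mathbf 1_{\{n\text{ even}\}},\qquad w_n:=\rho_n-\bar\rho_n,
$$
and $u_m:=i\rho_m/m=iw_m/m$. The process $\pi-X$ solves the same equation with noise $-L$ and the same initial law. Hence $\rho_n=(-1)^n\overline{\rho_n}$, and the $u_m$ are real.

For $t>\tau$, the drift is $B(x)=\sum_mb_m\e^{imx}$ with $b_m:=c_mu_m$. It\^o's formula gives
\begin{equation}\label{four}
\dot w_n=-|n|^\alpha w_n-in\sum_mb_m(\bar\rho_{n-m}+w_{n-m}).
\end{equation}
Put $V(t):=\eps+\int_\tau^t\sum_m|b_m(s)|\dif s$. Then $|X_t-Z_t|\le V(t)$, so
\begin{equation}\label{wV}
|w_n|\le2\wedge(|n|V).
\end{equation}

The quantity $\max_{[\tau,1]}\lambda V$ is continuous in $\eps$, because the kernel is Lipschitz. It is at least $\eps$, and it vanishes at $\eps=0$, where $X=Z$. Given a small $\delta>0$, we can therefore choose $\eps>0$ such that
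\begin{equation}\label{norm}
\max_{t\in[\tau,1]}\lambda_tV(t)=\delta .
\end{equation}

{\bf(Step 2): an energy estimate.} View $w$ and $\bar\rho$ as $2\pi$-periodic functions with the above Fourier coefficients. They are smooth at time $\tau$, and they stay smooth because $B$ is a trigonometric polynomial with bounded coefficients. Use the normalized $L^2$-norm on the circle, and put
$$
H^2:=\|w_x\|_2^2=\sum_nn^2|w_n|^2,\qquad D^2:=\sum_n|n|^{2+\alpha}|w_n|^2 .
$$
We claim that for small $\delta$,
\begin{equation}\label{HV}
H\lesssim\lambda^{5/2}V\quad\text{on }[\tau,1].
\end{equation}
At $t=\tau$ this follows from $|w_n(\tau)|\le\eps|n|\e^{-\tau|n|^\alpha}$.

Work on a maximal interval starting at $\tau$ on which $H\le\lambda^{3/2}$. There $\|w\|_\infty\le\sum_n|w_n|\lesssim\lambda+\lambda^{-1/2}H\lesssim\lambda$. Also $\|\bar\rho\|_\infty\lesssim\lambda$, $\|\bar\rho_x\|_2\lesssim\lambda^{3/2}$ and $\|\bar\rho_{xx}\|_2\lesssim\lambda^{5/2}$. By \eqref{four} and an integration by parts,
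\begin{align*}
\tfrac12\tfrac{\dif}{\dif t}H^2+D^2&=-\langle(B\bar\rho)_{xx}+B_{xx}w+\tfrac32B_xw_x,\,w_x\rangle\\
&\lesssim H\big(\lambda^{5/2}\|B\|_\infty+\lambda^{3/2}\|B_x\|_\infty+\lambda\|B_{xx}\|_2\big).
\end{align*}
Recall that $|b_m|\le A|m|^{\alpha-2}|w_m|$. Use \eqref{wV} for $|m|\le\lambda$, and bound the modes $|m|>\lambda$ in terms of $D$. This gives
\begin{equation}\label{bD}
\begin{split}
\sum_m|m|^l|b_m|&\lesssim\lambda^{\alpha+l}V+\lambda^{l+\frac{\alpha-5}2}D\qquad(l=0,1),\\
\|B_{xx}\|_2&\lesssim\lambda^{\alpha+\frac32}V+\lambda^{\frac\alpha2-1}D .
\end{split}
\end{equation}
Since $\lambda^\alpha=1/t$, Young's inequality yields $\frac{\dif}{\dif t}H^2+D^2\le Ct^{-1}(H^2+\lambda^5V^2)$. Splitting the sum at $|n|=\ell\lambda$ shows that $H^2\le C\ell^5\lambda^5V^2+\ell^{-\alpha}tD^2$ for $\ell\ge1$. With a large fixed $\ell$ we obtain
\begin{equation}\label{energy}
\tfrac{\dif}{\dif t}H^2+\tfrac6{\alpha t}H^2+\tfrac12D^2\lesssim t^{-1}\lambda^5V^2 .
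\end{equation}
Multiply by $t^{6/\alpha}$, integrate, and use that $V$ increases. This gives $H\le C\lambda^{5/2}V\le C\delta\lambda^{3/2}$. For small $\delta$ the maximal interval is therefore $[\tau,1]$, and \eqref{HV} follows.

By \eqref{wV}, \eqref{HV} and the Cauchy--Schwarz inequality, for every $R\ge1$,
\begin{equation}\label{btail}
\sum_m\Big(1+\frac{|m|^\kappa}{\lambda^\kappa}\Big)|b_m|\lesssim\frac Vt,\qquad\sum_{|m|>R\lambda}|b_m|\lesssim R^{-1/2}\,\frac Vt .
\end{equation}

{\bf(Step 3): positivity and growth.} Define
$$
J(t):=\eps+\int_\tau^t\sum_m\e^{-2s|m|^\alpha}|b_m(s)|\dif s\le V(t).
$$
We choose $A_0$, then $R\ge1$ depending on $A$, then $\delta_0$ depending on $R$. We claim that for $\delta\le\delta_0$ and all $t\in[\tau,1]$,
\begin{equation}\label{pos}
u_n(t)\ge\tfrac12\e^{-2t|n|^\alpha}J(t)\qquad\text{for odd }|n|\le R\lambda_t .
\end{equation}
At $t=\tau$ we have $u_n=\e^{-\tau|n|^\alpha}\sin(n\eps)/n$, so \eqref{pos} holds if $R\delta\le1$. The range of $n$ is finite and shrinks as $t$ grows. By continuity, it is enough to assume \eqref{pos} on $[\tau,t_*]$ and to prove it there with $\frac34$ in place of $\frac12$.

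Using \eqref{pos} for $|n|\le\lambda_t$, we get
$$
\dot J\ge\tfrac12\e^{-4}AJ\sum_{|m|\le\lambda}|m|^{\alpha-1}\ge c(\alpha)AJ/t .
$$
Set $A_0:=a/c(\alpha)$. Then, for $\tau\le s\le t\le t_*$,
\begin{equation}\label{grow}
J(s)\le(s/t)^aJ(t),\qquad\int_\tau^t\e^{-(t-s)|n|^\alpha}\big(|n|^\alpha+s^{-1}\big)J(s)\dif s\le2J(t).
\end{equation}
By \eqref{btail}, $V(t)\le\e^{2R^\alpha}J(t)+CR^{-1/2}\int_\tau^tV(s)\dif s/s$. Divide by $J(t)$, use \eqref{grow}, and take the supremum over $t\le t_*$. For large $R$ we find
\begin{equation}\label{VJ}
V\le2\e^{2R^\alpha}J .
\end{equation}

For odd $n$, equation \eqref{four} can be written as $u_n(t)=\eps\e^{-t|n|^\alpha}+(\Lambda u)_n(t)+f_n(t)$, where
\begin{align*}
(\Lambda v)_n(t)&:=\int_\tau^t\e^{-(t-s)|n|^\alpha}\sum_mc_m\e^{-s|n-m|^\alpha}v_m(s)\dif s,\\
f_n(t)&:=\e^{-t|n|^\alpha}\Big(\frac{\sin(n\eps)}n-\eps\Big)+\int_\tau^t\e^{-(t-s)|n|^\alpha}\sum_mb_m(s)w_{n-m}(s)\dif s .
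\end{align*}
The first term of $f_n$ is bounded by $C\eps^2\lambda_t\le C\delta J$. By \eqref{wV}, $|w_{n-m}|\le2V^\kappa(|n|^\kappa+|m|^\kappa)$. Hence \eqref{norm} and \eqref{btail} give, at time $s$,
$$
\sum_m|b_mw_{n-m}|\lesssim\delta^\kappa\Big(1+\frac{|n|^\kappa}{\lambda^\kappa}\Big)\frac Vs\lesssim\delta^\kappa\big(|n|^\alpha+s^{-1}\big)V .
$$
By \eqref{grow} and \eqref{VJ}, we conclude that $|f_n|\le C_R\delta^\kappa J$.

Write $u=|u|-2u^-$. The operator $\Lambda$ has a nonnegative kernel, and $|n-m|^\alpha\le2|n|^\alpha+2|m|^\alpha$. Therefore, for all odd $n$,
\begin{equation}\label{lower}
u_n(t)\ge\e^{-2t|n|^\alpha}J(t)-2(\Lambda u^-)_n(t)-C_R\delta^\kappa J(t).
\end{equation}
Let $\nu:=\sup_{n,\ \tau\le t\le t_*}u_n^-(t)/J(t)$, which is finite by \eqref{wV}. By \eqref{pos}, $u^-_m(s)=0$ unless $|m|>R\lambda_s$. Moreover,
$$
\sum_{|m|>R\lambda_s}c_m\e^{-s|n-m|^\alpha}\le\frac{2A}{R\lambda_s}\sum_m\big(|n|^\alpha+|n-m|^\alpha\big)\e^{-s|n-m|^\alpha}\lesssim\frac{|n|^\alpha+s^{-1}}R .
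$$
For large $R$, \eqref{grow} thus gives $(\Lambda u^-)_n\le\frac14\nu J$. Then \eqref{lower} implies $\nu\le\frac12\nu+C_R\delta^\kappa$, and in turn
$$
u_n(t)\ge\big(\e^{-2t|n|^\alpha}-2C_R\delta^\kappa\big)J(t).
$$
If $2C_R\delta^\kappa\le\frac14\e^{-2R^\alpha}$, this is \eqref{pos} with the constant $\frac34$. So \eqref{pos}--\eqref{VJ} hold on $[\tau,1]$.

\smallskip
{\bf(Step 4): the limit $\tau\to0$.} Now $R$ is fixed, and $c,C>0$ may depend on it. Since $a\ge1/\alpha$, the function $\lambda J$ is increasing by \eqref{grow}. Hence \eqref{norm} and \eqref{VJ} give $c\delta\le J(1)\le\delta$. With \eqref{wV} and \eqref{pos}--\eqref{VJ}, this yields
\begin{equation}\label{final}
V(t)\le C\delta t^a,\qquad c\delta\le u_1(1)=\mE\sin X_1\le\delta .
\end{equation}
In particular, $\eps=V(\tau)\to0$ as $\tau\to0$. Integrating \eqref{energy} gives $\int_\tau^1D^2\dif t\le C$. Put $b_m:=0$ on $[0,\tau]$. By \eqref{btail} and \eqref{bD},
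\begin{equation}\label{unif}
\sup_{t\le1}\sum_m|m|^\kappa|b_m(t)|+\int_0^1\Big(\sum_m|m||b_m(t)|\Big)^2\dif t\le C,
\end{equation}
uniformly in $\tau$.

We now display the dependence on $\tau$. By \eqref{four} and \eqref{unif}, each $u^\tau_m$ is Lipschitz on $[0,1]$, uniformly in $\tau$. Along a sequence $\tau\to0$, every $u^\tau_m$ therefore converges uniformly to some $u_m$. By \eqref{unif}, the drifts $B^\tau$ converge in $L^1_TL^\infty$ to
$$
B_t(x):=A\sum_m|m|^{\alpha-1}u_m(t)\e^{imx}.
$$
By Fatou's lemma, $B$ is bounded and $\nabla B\in L^2_TL^\infty$.

Let $X$ be the strong solution of $\dif X=B(X)\dif t+\dif L$ from $X_0$. By Gronwall's inequality, $X^\tau\to X$ uniformly. Hence $u_m(t)=\frac im\mE\e^{-imX_t}$, which says that $B_t=K*\mathrm{Law}(X_t)$ for the kernel \eqref{KA}. So $X$ is a strong solution of \eqref{MV}, and $\mE\sin X_1\in[c\delta,\delta]$ by \eqref{final}. The choices $\delta=(c/2)^l\delta_0$, $l\ge0$, give infinitely many different laws at time $1$. \qed

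\end{document}
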